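# Unequal Step Sizes in General-Sum Games: Constant Regret Below $\sqrt n\log d$

Claude

*Autonomous unpublished manuscript*

## Abstract

The best known horizon-independent bound on individual regret in $n$-player general-sum games is $O(\sqrt n\log d)$, where $d$ is the largest number of actions (Soleymani and Piliouras, 2026; Ha and Luo, 2026). We improve this bound. For action counts $d_1\ge\dots\ge d_n$, we give deterministic uncoupled dynamics under which every player's regret, at every horizon, is
$$\widetilde O\Big(\sqrt{\log d_1\log d_2}+\Big(\sum_{j\ge2}\log^2d_j\Big)^{1/2}\Big).$$
The hidden factor is $O(\log^{5/2}n)$, and the full bound never exceeds $O(\sqrt{n\log d_1\log d_2})$. For any fixed number of players, it matches a known lower bound for deterministic dynamics over a wide range of action counts. If one player has $2^{n-1}$ actions and the others have two, it lowers the regret from $O(n^{3/2})$ to $\widetilde O(\sqrt n)$. We also show that regret can be moved between players. For example, any one player can be given regret $O(\log n\log d)$ while the others lose only a factor $O(\log n)$.

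## 1 Introduction

If all players of a repeated game have external regret at most $R$ after $T$ rounds, their average play is an $(R/T)$-approximate coarse correlated equilibrium. Against arbitrary opponents, $R$ must grow like $\sqrt T$. In self-play it can stay bounded. The current record is $O(\sqrt n\log d)$, attained by Multiplicatively Optimistic Regret Matching (MORM; Soleymani and Piliouras, 2026) and by Cautiously Adaptive Optimistic Hedge (CAOH; Ha and Luo, 2026).

That bound sees only the largest action set. Consider a platform that makes one binary decision for each of $n-1$ users, each of whom has two actions. The bound is then of order $n^{3/2}$, as if every user also had $2^{n-1}$ actions. It also offers no way to protect one player more than another. This leads to our question:

> *How small can constant regret be when the players differ in size or in priority?*

**Contributions.**

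- We replace $\sqrt n\log d$ by the bound in the abstract (Theorem 3.1). It is never larger, up to a constant, and it is polynomially smaller for unbalanced games.
- For two players, and for any fixed number of players, our bound is $O(\sqrt{\log d_1\log d_2})$. This rate was known for two-player zero-sum games. It is optimal in the range covered by the lower bound of Tsuchiya (2026).
- We show that one single-loop algorithm meets any regret budgets $B_i$ with $\sum_i(\log d_i/B_i)^2\le1$, up to one logarithmic factor (Theorem 3.2). In particular, the dependence on $n$ improves exponentially for a designated player.

The analyses of MORM and CAOH charge a player for the squared movement of its opponents. We show that when a group of players is slowed down by a factor $m$, all but an $e^{-m}$ fraction of that charge disappears, uniformly in the horizon.

## 2 Related work

**Fast learning in games.** Optimistic algorithms (Rakhlin and Sridharan, 2013) give individual regret $O(T^{1/4})$ in general-sum games (Syrgkanis et al., 2015). Daskalakis et al. (2021) obtained a polylogarithmic bound, and Ha (2026) sharpened it to $O(\sqrt n\log d_i\log T)$ for player $i$. The first horizon-independent bounds are due to Liu et al. (2026) and Abbadi et al. (2026). Table 1 compares the best bounds with ours.

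| Reference | Maximum regret | Two players | Platform example |
|---|---|---|---|
| Ha (2026) | $\sqrt n\log d_1\log T$ | $\log d_1\log T$ | $n^{3/2}\log T$ |
| MORM, CAOH | $\sqrt n\log d_1$ | $\log d_1$ | $n^{3/2}$ |
| **Theorem 3.1** | $S\log^{5/2}(2+\Gamma)$ | $\sqrt{\log d_1\log d_2}$ | $\sqrt n\log^{5/2}n$ |

*Table 1: Self-play regret in general-sum games, up to constants. The quantities $S$ and $\Gamma$ are defined in (1).*

**Unequal action sets.** In two-player zero-sum games, Tsuchiya (2025) obtained regret $O(\sqrt{\log d_1\log d_2})$ by tuning the two step sizes separately. Tsuchiya (2026) proved a matching lower bound, which we state in Section 3.4.

**Techniques we build on.** Algorithm 1 is a variant of MORM. Its potential, its multiplicative optimism and the Hellinger-type bound for product distributions come from Soleymani and Piliouras (2026). We alter the formulas so that the update is analytic.

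Approximating losses by polynomials on short windows, through an expansion in a complex step size, is the method of Dagan et al. (2026). For $n$ players they pay for the approximation error with a factor $\log T$. We make the error proportional to the players' current speed, which is square-summable, and we allow one player to move arbitrarily.

Algorithm 2 slows down after its regret becomes very negative, as in cautious optimism (Soleymani et al., 2025). It also enlarges the weight of the last loss, a device used for delayed feedback by Hsieh et al. (2022). Spending extra rounds to anticipate the next loss, as Algorithm 3 does, is in the spirit of Piliouras et al. (2022).

## 3 Problem setup, algorithms, and main results

### 3.1 Setup and notation

There are $n\ge2$ players with $d_1\ge\dots\ge d_n\ge2$ actions and losses in $[0,1]$. The action counts are public. In round $t$, player $i$ chooses a mixed strategy $x_i^t$ and observes its expected loss vector $\ell_i^t=\ell_i(x_{-i}^t)$. The map $\ell_i(\cdot)$ is multilinear, so it extends to complex arguments. Put
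$$r_i^t=\langle x_i^t,\ell_i^t\rangle\mathbf 1-\ell_i^t,\qquad G_i^t=\sum_{\tau\le t}r_i^\tau,\qquad R_i^T=\max_aG_{i,a}^T .$$
Thus $R_i^T$ is the external regret of player $i$.

Let $h_i=1+\log d_i$, which is at most $\frac52\log d_i$. Write $\mathbf h=(h_1,\dots,h_n)$ and $\mathbf h_{-1}=(h_2,\dots,h_n)$, and define
$$S=\sqrt{h_1h_2}+\|\mathbf h_{-1}\|_2,\qquad \Gamma=\frac{h_1\|\mathbf h_{-1}\|_1}{S^2}.\tag{1}$$
Since $\max\{h_1h_2,\|\mathbf h_{-1}\|_1\}\le S^2\le4h_1\|\mathbf h_{-1}\|_1$, we have $\frac14\le\Gamma\le\min\{n-1,h_1\}$.

We set $\ell^0=0$ and $\nabla v^t=v^t-v^{t-1}$, and write $\odot$ for the coordinatewise product. For a probability vector $x$, let $\|v\|_x=(\sum_ax_a|v_a|^2)^{1/2}$. The *tilt* of $x$ by $\delta$ is $x\odot e^\delta/\langle x,e^\delta\rangle$, where the pairing involves no complex conjugation.

The letter $C$ denotes an absolute constant that may change between occurrences. The absolute constants $\kappa\le1$ (small) and $\lambda\ge1$ (large) are fixed in the proofs.

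### 3.2 A small-step learner

> **Algorithm 1** ($d$ actions, $h=1+\log d$, step size $\eta$). Start from the uniform strategy. After round $t$, set
> $$\rho_a^t=\Big(1-\frac{\eta G_a^t}{h}\Big)^{-1},\qquad x_a^{t+1}\propto(\rho_a^t)^{h+1}e^{-64\eta\ell_a^t}.$$

We will show that $G_a^t<h/\eta$ throughout self-play, so the weights are well defined.

### 3.3 Dynamics for arbitrary action counts

Algorithm 1 needs $\eta\ll1$, so its guarantee $h/\eta$ exceeds $h$. Since $S$ can be far below $h_1$, the largest player needs large steps. It uses the following learner, which receives a prediction $\hat\ell^t$ before each round.

> **Algorithm 2** ($d$ actions, $h=1+\log d$, parameters $1\le\bar U\le\bar V$). Let $\beta_k=2^k\sqrt{h\bar U}$. Let $K$ be the least $k\ge0$ with $\beta_k\ge10^3(h+\sqrt{h\bar V})$. Run epochs $k=0,\dots,K$.
>
> In epoch $k<K$, play $x^t\propto\exp\big(-\frac h{\beta_k}(L^{t-1}+g^t)\big)$, where $L^{t-1}$ is the sum of the earlier losses in this epoch and $g^t$ is chosen as follows.
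> - If $\beta_k<\sqrt{h\bar V}$, set $D_k=1$ and $g^t=\hat\ell^t$.
> - Otherwise, set $D_k=(\beta_k^2/(h\bar V))^{1/3}$ and $g^t=D_k\ell^{t-1}$.
>
> End epoch $k<K$ as soon as the regret since round 1 is at most $-4\beta_{k+1}$. In epoch $K$, run Algorithm 1 from scratch with $\eta=h/\beta_K$, forever.

The other players make the predictions possible by perturbing their strategies slightly along their next move.

> **Algorithm 3.** Let $m=\lceil\log(2+\Gamma)\rceil$ and $\epsilon=\|\mathbf h_{-1}\|_1^{-1/2}$. Play proceeds in stages of $2m+1$ rounds, and each learner updates once per stage.
> - Player 1 uses Algorithm 2 with $\bar U=\lambda S^2/h_1$ and $\bar V=(2+\Gamma)\bar U$.
> - Each player $j\ge2$ uses Algorithm 1 with $\eta_j=\kappa h_j/(m^{3/2}S)$.
>
> Stage $t$ has three parts.
> 1. Every player $i$ plays $x_i^t$ and observes $\ell_i^t$. Each $j\ge2$ computes $x_j^{t+1}$.
> 2. There is one round for each $\xi\in\{\pm\epsilon/m,\pm2\epsilon/m,\dots,\pm\epsilon\}$, in a fixed order. In it, player 1 plays $x_1^t$ and each $j\ge2$ plays $x_j^t+\xi\nabla x_j^{t+1}$.
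> 3. Player 1 interpolates its $2m+1$ observed loss vectors, including the one at $\xi=0$, by a polynomial in $\xi$ of degree at most $2m$. The value at $\xi=1$ is its prediction $\hat\ell_1^{t+1}$. It sets $\hat\ell_1^1=0$.

Each player uses only its own loss vectors, the action counts and the round number.

### 3.4 Main results

**Theorem 3.1 (Constant regret for arbitrary action counts).** *Under Algorithm 3, for every player $i$ and every horizon $T$,*
$$R_i^T\le C\,S\log^{5/2}(2+\Gamma).$$

The logarithm is $O(\min\{\log n,\log h_1\})$. Moreover, $\log^{5/2}(2+\Gamma)\le C\sqrt\Gamma$ for $\Gamma\ge\frac14$, so
$$R_i^T\le C\sqrt{h_1\|\mathbf h_{-1}\|_1}\le C\sqrt{n\log d_1\log d_2}.\tag{2}$$
Theorem 3.1 therefore implies the $O(\sqrt n\log d)$ bound for every profile of action counts.

**Optimality.** Tsuchiya (2026) proves the following for each $\alpha\in(0,1)$. Suppose that $d_2$ is large enough, $\log d_1\le d_2^\alpha$ and $T\ge\log_2d_1$. Then for every deterministic dynamic there is a $d_1\times d_2$ zero-sum game in which some player has regret at least $c_\alpha\sqrt{\log d_1\log d_2}$.

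Adding players who affect nobody extends this to any $n$. In this range, (2) is optimal up to a constant for every fixed $n$. Theorem 3.1 is also optimal up to its logarithmic factor for growing $n$ whenever $\|\mathbf h_{-1}\|_2\le\sqrt{h_1h_2}$.

Our second result uses neither stages nor perturbations.

**Theorem 3.2 (Individual regret budgets).** *Suppose that $B_1,\dots,B_n>0$ and an integer $m\ge1$ satisfy*
$$\sum_{j=1}^n\Big(\frac{h_j}{B_j}\Big)^2\le\frac1{m^2}\qquad\text{and}\qquad B_i^2\ge e^{-m}h_i\|\mathbf h\|_1\quad\text{for all }i.$$
*If each player $i$ uses Algorithm 1 with $\eta_i=\kappa h_i/B_i$, then $R_i^T\le B_i/\kappa$ for all $i$ and $T$.*

**Corollary 3.3.** *Algorithm 1 can be tuned to give any one of the following guarantees at all horizons.*

1. *$R_i^T\le C\sqrt{h_i\|\mathbf h\|_1}$ for all $i$.*
2. *$R_i^T\le C\|\mathbf h\|_2\log\big(eh_1\|\mathbf h\|_1/\|\mathbf h\|_2^2\big)$ for all $i$.*
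3. *$R_i^T\le C\sqrt n\,h_i\log(eh_1/h_n)$ for all $i$.*
4. *If all players have $d$ actions, any $k$ designated players have regret at most $C\sqrt k\log(en/k)\log d$, and the others have regret at most $C\sqrt n\log(en/k)\log d$.*

*Proof.* In item 1, take $m=1$ and $B_i=\sqrt{h_i\|\mathbf h\|_1}$. In items 2 and 3, let $m$ be the ceiling of the logarithm shown, and take $B_i=m\|\mathbf h\|_2$ and $B_i=m\sqrt n\,h_i$, respectively. In item 4, let $m=\lceil\log(en/k)\rceil$. Take $B_i=m\sqrt{2k}\,h_i$ for the designated players and $B_i=m\sqrt{2n}\,h_i$ for the others. ∎

When $h_1\le\|\mathbf h_{-1}\|_2$, item 2 lowers the exponent $5/2$ of Theorem 3.1 to $1$.

## 4 Analysis

This section derives both theorems from six lemmas, which are proved in the appendices.

### 4.1 A potential that pays for speed

Consider one learner running Algorithm 1, and define
$$N^t=\Big(\frac1d\sum_a(\rho_a^t)^h\Big)^{1/h},\qquad N^0=1.$$
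Call the learner *safe at time $t$* if all $\rho_a^t$ are positive and finite and $N^t\le2$. In that case
$$R^t<h/\eta,\qquad \rho_a^t\le d^{1/h}N^t\le eN^t<6.\tag{3}$$
Define a seminorm and the learner's *speed* by
$$|v|_t=N^{t-1}\sqrt{\operatorname{Var}_{x^t}(v)},\qquad s^t=\eta|\ell^t|_t+\eta\|\nabla\ell^t\|_\infty.$$
Safety at time $t-1$ gives $|v|_t\le2\|v\|_\infty$ and $s^t\le3\eta$.

**Lemma 4.1 (One-step potential inequality).** *Let $\eta\le10^{-3}$, and let the losses in $[0,1]^d$ be arbitrary. If the learner is safe at time $t-1$, then $\rho^t$ is positive and finite, and*
$$h(N^t-N^{t-1})\le\eta^2\big(120|\nabla\ell^t|_t^2-8|\ell^t|_t^2\big).\tag{4}$$
*Moreover, $x^{t+1}$ is the tilt of $x^t$ by a vector $\delta$ with $\|\delta\|_\infty\le82\eta$ and $\|\delta\|_{x^t}\le64s^t$.*

Let $V^T=\sum_{t\le T}\|\nabla\ell^t\|_\infty^2$. If the learner is safe at times $0,\dots,T-1$, then summing (4) and using $N^T>0$ gives
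$$h(N^T-1)\le480\eta^2V^T,\qquad \sum_{t\le T}(s^t)^2\le h+122\eta^2V^T.\tag{5}$$

### 4.2 Slow opponents are exponentially cheap

Let $J$ be the set of players running Algorithm 1. We allow two cases: either $J=\{1,\dots,n\}$, or $J=\{2,\dots,n\}$ and player 1 plays an arbitrary sequence. Put $\mu^t=0$ in the first case and $\mu^t=\|\nabla x_1^t\|_1$ in the second. Define
$$c^2=\sum_{j\in J}\eta_j^2,\qquad H=\sum_{j\in J}h_j,\qquad (s^t)^2=\sum_{j\in J}(s_j^t)^2,$$
$$A^T=\sum_{t\le T}(s^t)^2,\qquad M^T=\sum_{t=2}^T(\mu^t)^2.$$
The next three lemmas assume that every player in $J$ is safe at times $0,\dots,T-1$. In them, $c_0\le10^{-3}$ is a small absolute constant.

**Lemma 4.2 (Total speed).** *If $c\le c_0$, then $A^T\le C(H+c^2M^T)$. Also, for every player $i$ and $2\le t\le T$,*
$$\|\nabla\ell_i^t\|_\infty\le128s^{t-1}+\mu^t,$$
*and the term $\mu^t$ can be omitted for $i=1$.*

**Lemma 4.3 (Polynomial approximation with error proportional to speed).** *Let $1\le m\le W$ be integers with $Wc\le c_0$, and let $1\le t\le T-W$. For each $i\in J$, there is a vector-valued polynomial $P$ of degree at most $m$ such that*
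$$\max_{m\le k\le W}\|\ell_i^{t+k}-P(k)\|_\infty\le C\Big(We^{-m}s^t+\sum_{l=1}^W\mu^{t+l}\Big).$$

On a window much longer than its degree, the increments of a polynomial are small on average compared with its values. The negative term in (4) therefore absorbs the positive one, apart from the approximation error. This gives our key estimate.

**Lemma 4.4 (Potential bound).** *If $m\ge1$ is an integer with $1025\,mc\le c_0$, then for every $i\in J$,*
$$h_i(N_i^T-1)\le C\eta_i^2\big(1+e^{-m}H+m^2M^T\big).$$

**Proof of Theorem 3.2.** Here $J$ contains all players, $M^T=0$ and $c\le\kappa/m$. Take $\kappa\le c_0/1025$, and suppose that all players are safe before time $T$. The assumptions give $\eta_i^2\le\kappa^2h_i$ and $\eta_i^2e^{-m}H\le\kappa^2h_i$. By Lemma 4.4, $N_i^T\le1+C\kappa^2\le2$ for small $\kappa$. By induction, all players are always safe. Hence (3) gives $R_i^T<h_i/\eta_i=B_i/\kappa$. ∎

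### 4.3 The largest player

Player 1 must have regret far below $h_1$ while moving little in total. Let $U^T=\sum_{t\le T}\|\ell^t-\hat\ell^t\|_\infty^2$ be a learner's total squared prediction error.

**Lemma 4.5 (Large steps with bounded movement).** *For arbitrary losses in $[0,1]^d$ and arbitrary predictions, if $U^T\le\bar U$ and $V^T\le\bar V$, then Algorithm 2 satisfies*
$$R^T\le4\sqrt{h\bar U},\qquad \sum_{t=2}^T\|\nabla x^t\|_1^2\le Ch\log(e\bar V/\bar U).$$

In Algorithm 3, let $t$ count stages. The stage strategies $x_i^t$ then follow the setting of Section 4.2 with $J=\{2,\dots,n\}$.

**Lemma 4.6 (Perturbations are informative and cheap).** *Suppose that $c\le c_0$ and that all players in $J$ are safe at time $t-1$. Then every vector played in stage $t$ is a probability vector, and*
$$\|\hat\ell_1^{t+1}-\ell_1^{t+1}\|_\infty\le Ce^{-m}s^t.$$
*Over the rounds of stage $t$, the regret of any player $i$ against any action $a$ is at most $(2m+1)r_{i,a}^t+Cm\epsilon^2(s^t)^2$.*

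**Proof of Theorem 3.1.** Here $H=\|\mathbf h_{-1}\|_1$ and
$$c=\frac{\kappa\|\mathbf h_{-1}\|_2}{m^{3/2}S}\le\frac\kappa m,\qquad e^{-m}H\le\frac H\Gamma=\frac{S^2}{h_1},\qquad \bar V\ge\lambda H,\qquad \bar U\ge\lambda h_2.$$
Take $\kappa\le c_0/1025$. We prove by induction on $T$ that all players in $J$ are safe at time $T$, that $U_1^T\le\bar U$, and that $V_1^T\le\bar V$. The constants $C$ in the induction do not depend on $\kappa$ or $\lambda$.

Assume the claim before time $T$. By Lemma 4.5, $M^T\le M^{T-1}+4\le Cmh_1$. Since $S^2\ge h_1h_2$,
$$c^2M^T\le C\|\mathbf h_{-1}\|_2^2/h_2\le CH.$$
Lemma 4.2 therefore gives $A^T\le CH$. By Lemmas 4.2 and 4.6,
$$V_1^T\le1+CA^T\le CH,\qquad U_1^T\le1+Ce^{-m}A^T\le CS^2/h_1.$$
For large $\lambda$, these are at most $\bar V$ and $\bar U$. For $j\in J$, Lemma 4.4 and $h_j\le h_2$ give
$$N_j^T-1\le C\kappa^2\,\frac{h_2\,(1+S^2/h_1+m^3h_1)}{m^3S^2}\le C\kappa^2\le1$$
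for small $\kappa$. This completes the induction.

The regret of the stage strategies is thus at most $m^{3/2}S/\kappa$ for $j\in J$, by (3). For player 1 it is at most $4\sqrt\lambda\,S$, by Lemma 4.5. By Lemma 4.6, the actual regret over $T$ complete stages is at most $2m+1$ times the corresponding bound, plus $Cm\epsilon^2A^T\le Cm$. An incomplete last stage adds at most $2m+1$. The total is at most $Cm^{5/2}S$. ∎

## 5 Conclusion

Up to a polylogarithmic factor, constant regret needs only the two largest action sets and the Euclidean norm of the logarithmic action counts other than the largest. It can also be redistributed among the players.

We do not determine the minimax regret for all action counts. We do not know whether the logarithmic factor is necessary, and we prove no lower bound for the term $\|\mathbf h_{-1}\|_2$. Since $\|\mathbf h_{-1}\|_2\le\sqrt{\log n}\,\max_k\sqrt k\,h_k$, an $\Omega(\sqrt k\log d)$ lower bound for $k$ players with $d$ actions each would make that term tight up to $\sqrt{\log n}$. Finally, the extrapolation in Algorithm 3 relies on exact feedback, and we do not address the kernelization that CAOH supports.

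## Appendix A. Basic Lemmas

**Lemma A.1 (Tilts of product distributions).** *Let $x_j$ be finitely many positive probability vectors. Let $y_j$ be the tilt of $x_j$ by a complex vector $\delta_j$, where $\sum_j\|\delta_j\|_\infty^2\le1/100$. Put $\Sigma=\sum_j\|\delta_j\|_{x_j}^2$ and $\Pi(\xi)=\bigotimes_j(x_j+\xi(y_j-x_j))$. For complex $|\xi|\le8$,*
$$\|\Pi(\xi)-\Pi(0)\|_1\le2|\xi|\sqrt\Sigma,\qquad \|\Pi(\xi)+\Pi(-\xi)-2\Pi(0)\|_1\le3|\xi|^2\Sigma.$$

*Proof.* We have $|e^{\delta_{j,a}}-1|\le1.06|\delta_{j,a}|$, and hence $|\langle x_j,e^{\delta_j}\rangle|\ge0.89$. So $w_j=y_j/x_j-1$ has mean zero under $x_j$ and satisfies $\|w_j\|_{x_j}\le1.2\|\delta_j\|_{x_j}$. Put $v=|\xi|^2\sum_j\|w_j\|_{x_j}^2$. Then $v\le1.44|\xi|^2\Sigma\le1$.

The density of $\Pi(\xi)$ with respect to $\Pi(0)$ is $\sum_I\xi^{|I|}\prod_{j\in I}w_j$, summed over sets $I$ of indices. These terms are orthogonal in $L^2(\Pi(0))$. Those with $|I|=l$ have total squared norm at most $v^l/l!$. By Cauchy–Schwarz, the two $\ell_1$ norms are at most $\sqrt{e^v-1}\le\sqrt{2v}$ and $2\sqrt{\cosh v-1}\le2v$. ∎

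The next lemma is the standard bound on the total influence of a low-degree function (O'Donnell, 2014).

**Lemma A.2 (Increments of polynomials).** *Let $P$ be a vector-valued polynomial of degree at most $m$, and let $|\cdot|$ be a seminorm induced by a positive semidefinite form. If $X\sim\mathrm{Bin}(p,\frac12)$ and $Y\sim\mathrm{Bin}(p-1,\frac12)$, then*
$$\mathbb E|P(Y+1)-P(Y)|^2\le\frac{4m}p\,\mathbb E|P(X)|^2.$$

*Proof.* After diagonalizing the form, we may assume that $P$ is scalar. The function $f(\omega)=P(\sum_l\omega_l)$ on $\{0,1\}^p$ has Fourier degree at most $m$. Its total influence is $\frac p4\mathbb E|P(Y+1)-P(Y)|^2$. By Parseval's identity, this equals $\sum_I|I|\hat f(I)^2$, which is at most $m\,\mathbb Ef^2$. ∎

We also use the function $\varphi_h(w)=-(h+1)\log(1-w/h)$, applied coordinatewise. For $h\ge1$, it is holomorphic and $3$-Lipschitz on the disc $|w|\le1/5$, and $\varphi_h(0)=0$.

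## Appendix B. Proof of the Potential Inequality

**Proof of Lemma 4.1.** Write $\rho=\rho^{t-1}$, $N=N^{t-1}$, $x=x^t$ and $r=r^t$, and put $u=\eta\rho\odot r$. By (3), $\|u\|_\infty\le6\eta$. So $\rho_a^t=\rho_a/(1-u_a/h)$ is positive and finite.

For real $|w|\le1/5$, the second derivative of $(1-w/h)^{-h}$ is at most $2(1-|w|)^{-3}\le4$. Hence $(1-w/h)^{-h}\le1+w+2w^2$. With $Z=\frac1d\sum_a\rho_a^{h+1}$ and $q_a=\rho_a^{h+1}/(dZ)$, this gives
$$(N^t)^h-N^h\le Z\big(\eta\langle q,r\rangle+12\eta^2\|r\|_q^2\big).$$

For $0\le\tau\le64\eta$, let $q_\tau$ be the tilt of $q$ by $-\tau\ell^{t-1}$. Then $q_{64\eta}=x$, and $\frac34x\le q_\tau\le\frac43x$ coordinatewise. For any distribution, $2\operatorname{Cov}(\ell^{t-1},\ell^t)\ge\operatorname{Var}(\ell^t)-\operatorname{Var}(\nabla\ell^t)$. Therefore
$$\langle q,r\rangle=\langle x-q,\ell^t\rangle=-\int_0^{64\eta}\operatorname{Cov}_{q_\tau}(\ell^{t-1},\ell^t)\,d\tau\le32\eta\Big(\tfrac43\operatorname{Var}_x(\nabla\ell^t)-\tfrac34\operatorname{Var}_x(\ell^t)\Big).$$
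Also $\|r\|_q^2\le\frac43\operatorname{Var}_x(\ell^t)$. By concavity of $w\mapsto w^{1/h}$,
$$h(N^t-N)\le N^{1-h}\big((N^t)^h-N^h\big)\le N^{1-h}Z\,\eta^2\big(43\operatorname{Var}_x(\nabla\ell^t)-8\operatorname{Var}_x(\ell^t)\big).$$
The power mean inequality and (3) give $N^2\le N^{1-h}Z\le eN^2$. Since $43e\le120$, this proves (4).

Finally, $x^{t+1}$ is the tilt of $x$ by $\delta=\varphi_h(u)-64\eta\nabla\ell^t$. Both bounds on $\delta$ follow from $\|u\|_\infty\le6\eta$ and
$$\|\eta\rho\odot r\|_x\le e\,\eta|\ell^t|_t,\tag{6}$$
which is a consequence of (3). ∎

**Proof of Lemma 4.2.** By Lemmas 4.1 and A.1, the product distribution of any subset of $J$ changes by at most $128s^{t-1}$ in $\ell_1$ between rounds $t-1$ and $t$. This proves the bound on $\nabla\ell_i^t$. It follows that $V_j^T\le1+CA^T+2M^T$. Summing (5) over $J$ gives
$$A^T\le H+122c^2(1+CA^T+2M^T).$$
For small $c_0$, the term in $A^T$ can be absorbed into the left side. ∎

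## Appendix C. Proof of the Bound for Slow Opponents

**Proof of Lemma 4.3.** We restart the dynamics at round $t$, multiplying all increments by a complex number $z$ with $|z|\le e$. If $1\notin J$, we freeze player 1 at $x_1^t$.

Precisely, for $j\in J$ set $\delta_j^0=0$. Let $\tilde x_j^k$ be the tilt of $x_j^t$ by $\delta_j^k$, and put
$$\tilde\ell_j^k=\ell_j(\tilde x_{-j}^k),\qquad \tilde r_j^k=\langle\tilde x_j^k,\tilde\ell_j^k\rangle\mathbf 1-\tilde\ell_j^k.$$
For $0\le k<W$, define
$$\delta_j^{k+1}=\varphi_{h_j}\Big(z\eta_j\,\rho_j^{t-1}\odot\sum_{l=0}^k\tilde r_j^l\Big)-64z\eta_j\big(\tilde\ell_j^k-\ell_j^{t-1}\big).\tag{7}$$

*Step 1: the recursion is well defined.* Suppose that $\sum_j\|\delta_j^l\|_\infty^2\le1/100$ for all $l\le k$. Lemma A.1 gives $\|\tilde x_j^l\|_1\le2$ and $\|\tilde\ell_j^l\|_\infty\le2$, so $\|\tilde r_j^l\|_\infty\le6$. The argument of $\varphi_{h_j}$ then has modulus at most $36eW\eta_j\le1/5$, and $\|\delta_j^{k+1}\|_\infty\le CW\eta_j$. As $Wc\le c_0$, the supposition holds for $k+1$ too. By induction, all these quantities are holomorphic in $z$ on the disc.

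*Step 2: the displacement is proportional to $s^t$.* Fix $z$, and let $\Theta=\max_{k\le W}(\sum_j\|\delta_j^k\|_{x_j^t}^2)^{1/2}$. By Lemma A.1,
$$\|\tilde x_j^k-x_j^t\|_1\le2\Theta,\qquad \|\tilde\ell_j^k-\ell_j^t\|_\infty\le2\Theta,\qquad \|\tilde r_j^k-r_j^t\|_\infty\le8\Theta.$$
Substituting in (7) and using (6) gives $\|\delta_j^{k+1}\|_{x_j^t}\le CW(s_j^t+\eta_j\Theta)$. Hence $\Theta\le CW(s^t+c\Theta)$, and so $\Theta\le CWs^t$ for small $c_0$.

Expand $\tilde\ell_i^k=\sum_{\nu\ge0}P_\nu(k)z^\nu$. Cauchy's estimate on the circle $|z|=e$ gives $\|P_\nu(k)\|_\infty\le CWs^te^{-\nu}$ for $\nu\ge1$. Therefore
$$\Big\|\tilde\ell_i^k\big|_{z=1}-\sum_{\nu=0}^mP_\nu(k)\Big\|_\infty\le CWe^{-m}s^t.\tag{8}$$

*Step 3: the coefficients are polynomials in $k$.* Call a sequence of power series $(F^k)_{0\le k\le W}$ *$\nu$-regular* if the following holds for each $\nu'\le\nu$: on the range $\nu'\le k\le W$, the coefficient of $z^{\nu'}$ in $F^k$ agrees with a polynomial in $k$ of degree at most $\nu'$. In particular, the constant term does not depend on $k$.

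Applying a fixed holomorphic function to $\nu$-regular sequences gives a $\nu$-regular sequence. Indeed, each coefficient of order $\nu'\ge1$ of the result is a fixed linear combination of products of coefficients whose orders sum to $\nu'$. Moreover, if $(F^k)$ is $\nu$-regular, then $(zF^{k-1})$ and $(z\sum_{l<k}F^l)$, both set to zero at $k=0$, are $(\nu+1)$-regular.

The sequences $(\delta_j^k)$ have constant term zero, so they are $0$-regular. By (7) and induction, they are $\nu$-regular for every $\nu$, and so is $(\tilde\ell_i^k)$. Thus $\sum_{\nu\le m}P_\nu(k)$ agrees with a polynomial $P$ of degree at most $m$ for $m\le k\le W$.

*Step 4: unfreezing player 1.* Take $z=1$, so that each $\tilde x_j^k$ is a probability vector. The true strategy $x_j^{t+k}$ is the tilt of $x_j^t$ by a vector $\bar\delta_j^k$. This vector obeys (7) with $r_j^{t+l}$ and $\ell_j^{t+k}$ in place of $\tilde r_j^l$ and $\tilde\ell_j^k$. Put
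$$\Delta=\max_{k\le W}\Big(\sum_j\|\bar\delta_j^k-\delta_j^k\|_\infty^2\Big)^{1/2},\qquad \bar\mu=\sum_{l=1}^W\mu^{t+l}.$$
As in Step 1, $\Delta\le CWc\le1/10$. Since $x_j^{t+k}$ is the tilt of $\tilde x_j^k$ by $\bar\delta_j^k-\delta_j^k$, Lemma A.1 gives
$$\|x_j^{t+k}-\tilde x_j^k\|_1\le2\Delta,\qquad \|\ell_j^{t+k}-\tilde\ell_j^k\|_\infty\le2\Delta+\bar\mu.$$
Subtracting the two recursions gives $\Delta\le CWc(\Delta+\bar\mu)$, so $\Delta\le\bar\mu$ for small $c_0$. Hence $\|\ell_i^{t+k}-\tilde\ell_i^k\|_\infty\le3\bar\mu$. Together with (8), this proves the lemma. ∎

**Proof of Lemma 4.4.** Drop the index $i$ from the losses and seminorms. Let $p=1024m$ and $W=p+m$. In one round, the coordinates of $\rho_i$ and $x_i$, and hence also $N_i$, change by factors in $[e^{-C\eta_i},e^{C\eta_i}]$. For small $c_0$, it follows that
$$\tfrac12|v|_t^2\le|v|_\tau^2\le2|v|_t^2\qquad(t\le\tau\le t+W\le T).\tag{9}$$

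Fix $1\le t\le T-W$. Let $P$ be the polynomial from Lemma 4.3, and let $\varepsilon_t$ be the error bound there. With $X$ and $Y$ as in Lemma A.2, put $\sigma=t+m+X$ and $\tau=t+m+Y+1$. By (9) and Lemma A.2,
$$\begin{aligned}
\mathbb E|\nabla\ell^\tau|_\tau^2&\le4\,\mathbb E|P(m+Y+1)-P(m+Y)|_t^2+C\varepsilon_t^2\\
&\le\frac{16m}p\,\mathbb E|P(m+X)|_t^2+C\varepsilon_t^2\\
&\le\frac{64m}p\,\mathbb E|\ell^\sigma|_\sigma^2+C\varepsilon_t^2.
\end{aligned}$$
Now sum over $t$. On the left, each round in $[W+1,T-W]$ receives total weight one. On the right, each round in $[1,T]$ receives weight at most one. By Cauchy–Schwarz and Lemma 4.2,
$$\sum_t\varepsilon_t^2\le CW^2(e^{-2m}A^T+M^T)\le C(e^{-m}H+m^2M^T).$$
At most $2W$ rounds lie outside $[W+1,T-W]$. By Lemma 4.2 and $s^t\le3c$, they contribute at most $C(1+Wc^2+M^T)\le C(1+M^T)$ to $\sum_\tau|\nabla\ell^\tau|_\tau^2$. Since $64m/p=1/16$, we obtain
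$$\sum_{\tau\le T}|\nabla\ell^\tau|_\tau^2\le\frac1{16}\sum_{\tau\le T}|\ell^\tau|_\tau^2+C(1+e^{-m}H+m^2M^T).$$
Summing (4) and using $120/16\le8$ completes the proof. ∎

## Appendix D. Proofs for the Largest Player

**Proof of Lemma 4.5.** We first analyze single epochs and then combine them.

*An epoch $k<K$.* Number its rounds from 1, and consider a prefix $I=\{1,\dots,\tau\}$. Let $R^I$ be the regret on $I$, and let $M^I=\sum_{t=2}^\tau\|\nabla x^t\|_1^2$. Put
$$\eta=h/\beta_k,\qquad \Lambda^t=L^{t-1}+g^t,\qquad f^t=\ell^t-g^t,\qquad \Lambda^0=f^0=0.$$
Then $\ell^t=\nabla\Lambda^t+\nabla f^t$. Let $\Phi(\Lambda)=-\frac1\eta\log(\frac1d\sum_ae^{-\eta\Lambda_a})$, and let $x^0$ be uniform. Since $x^t\propto e^{-\eta\Lambda^t}$,
$$\langle x^t,\nabla\Lambda^t\rangle=\Phi(\Lambda^t)-\Phi(\Lambda^{t-1})-\tfrac1\eta\mathrm{KL}(x^t\|x^{t-1}).$$
Also $\Phi(\Lambda^\tau)\le\min_aL_a^\tau+\|f^\tau\|_\infty+h/\eta$. Pinsker's inequality and summation by parts give
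$$R^I\le\beta_k+2\|f^\tau\|_\infty-\frac{M^I}{2\eta}-\sum_{t=2}^\tau\langle\nabla x^t,f^{t-1}\rangle.\tag{10}$$
We claim that
$$R^I\le4\beta_k-\frac{D_k}{4\eta}M^I.\tag{11}$$

Suppose first that $g^t=\hat\ell^t$. Then $\|f^\tau\|_\infty\le\sqrt{\bar U}\le\beta_k$. The last sum in (10) has absolute value at most $\sqrt{M^I\bar U}\le M^I/(4\eta)+\eta\bar U$. Since $\eta\bar U\le\beta_k$, (11) follows.

Now suppose that $g^t=D\ell^{t-1}$ with $D=D_k\ge1$. Then $\|f^\tau\|_\infty\le D\le\beta_k$. For $t\ge2$ we have $\nabla\Lambda^t=\ell^{t-1}+D\nabla\ell^{t-1}$, and hence
$$f^{t-1}=-(D-1)\nabla\Lambda^t+D^2\nabla\ell^{t-1}.$$
By Pinsker's inequality,
$$\eta\langle\nabla x^t,\nabla\Lambda^t\rangle=-\mathrm{KL}(x^t\|x^{t-1})-\mathrm{KL}(x^{t-1}\|x^t)\le-\|\nabla x^t\|_1^2.$$
So (10) gives
$$R^I\le3\beta_k-\frac D{2\eta}M^I+D^2\sqrt{M^I\bar V}\le3\beta_k+\eta D^3\bar V-\frac D{4\eta}M^I.$$
Since $\eta D^3\bar V=\beta_k$, (11) follows again.

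*The last epoch.* Here $\eta=h/\beta_K\le10^{-3}$ and $\eta^2\bar V\le10^{-6}h$. After the restart, the variation of the losses is at most $\bar V+1\le2\bar V$. By (5) and induction, the learner stays safe, so its regret in this epoch is at most $\beta_K$. By (5) and Lemmas 4.1 and A.1, its total squared movement in this epoch is at most $Ch$.

*Total regret.* Regret is subadditive over consecutive intervals. Epoch $k\ge1$ begins with overall regret at most $-4\beta_k$, and it adds at most $4\beta_k$. Hence the overall regret never exceeds $4\beta_0=4\sqrt{h\bar U}$.

*Total movement.* Every epoch begins with overall regret at most zero. So if $I$ is a nonempty prefix of epoch $k<K$ after which the epoch has not ended, subadditivity gives $R^I>-4\beta_{k+1}=-8\beta_k$. By (11), $M^I\le48h/D_k$. The epoch's last round and the move into the next epoch add at most $8$.

At most $1+\frac12\log_2(\bar V/\bar U)$ epochs use $g^t=\hat\ell^t$. Over the other epochs, $D_k\ge1$ grows geometrically, so the sum of $1/D_k$ over them is at most $3$. Finally,
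$$K\le C+\log_2\big(\sqrt h+\sqrt{\bar V/\bar U}\big)\le Ch\log(e\bar V/\bar U).$$
Adding these contributions proves the movement bound. ∎

**Proof of Lemma 4.6.** By Lemma 4.1, $0\le x_j^{t+1}\le2x_j^t$ coordinatewise. Hence $x_j^t+\xi\nabla x_j^{t+1}$ is a probability vector for real $|\xi|\le1$. The same lemma shows that Lemma A.1 applies to
$$\Pi(\xi)=\bigotimes_{j\ge2}\big(x_j^t+\xi\nabla x_j^{t+1}\big)$$
with $\Sigma\le(64s^t)^2$.

Let $F(\xi)$ be player 1's loss vector against $\Pi(\xi)$. It is a polynomial in $\xi$ with $F(1)=\ell_1^{t+1}$, and $\|F(\zeta)-F(0)\|_\infty\le Cs^t$ for $|\zeta|=8$. Let $\omega$ be the monic polynomial whose roots are the $2m+1$ interpolation nodes. Hermite's remainder formula, applied to $F-F(0)$, gives
$$F(1)-\hat\ell_1^{t+1}=\frac1{2\pi\mathrm i}\oint_{|\zeta|=8}\frac{\omega(1)}{\omega(\zeta)}\,\frac{F(\zeta)-F(0)}{\zeta-1}\,d\zeta.$$
The nodes lie in $[-1,1]$, so $|\omega(1)/\omega(\zeta)|\le(2/7)^{2m+1}\le e^{-m}$. This proves the prediction bound.

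Finally, fix a player $i$ and an action $a$. Let $\gamma(\xi)$ be the regret of $i$ against $a$ in the round with parameter $\xi$. It is the expectation under $x_1^t\otimes\Pi(\xi)$ of a fixed function with values in $[-1,1]$, and $\gamma(0)=r_{i,a}^t$. By Lemma A.1,
$$\gamma(\xi)+\gamma(-\xi)\le2r_{i,a}^t+C\epsilon^2(s^t)^2\qquad(|\xi|\le\epsilon).$$
Summing over the $m$ pairs of nonzero nodes and adding $\gamma(0)$ proves the last claim. ∎
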